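\documentclass[abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{standingassumptions}{Standing Assumptions}

\newlist{assumptions}{description}{1}
\setlist[assumptions]{font=\normalfont,labelwidth=3.2em,labelsep=0.6em,
  leftmargin=3.8em,parsep=0pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\core}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gx}{\nabla_x}
\newcommand{\gy}{\nabla_y}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{A Short Proof of Hypocoercivity for\\ Hamiltonian Diffusions with Singular Drift}
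\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Grothaus and Pfohl
on exponential $L^2$-convergence for Hamiltonian diffusions with multiplicative
noise and singular potential and kinetic energies, including their formula for the
rate. The $L^2$-norm is modified by a corrector that is linear in the momentum
instead of the velocity. Inserted into the weak form of the generator, this
corrector produces no derivative of the kinetic energy or of the diffusion matrix.
The proof therefore needs neither symmetry of the kinetic energy nor bounds on its
higher derivatives, and the kinetic energy enters the rate only through its
Poincar\'e constant.
\end{abstract}

\noindent\textbf{MSC Classification (2020)}: 47D07, 60H10, 37A25, 35Q84

\section{Introduction and Main Result}
\label{sec:intro}

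This article concerns the convergence to equilibrium of the degenerate diffusion
\begin{equation}
\label{eq:sde}
\begin{split}
\mathrm{d}X_t&=Q\nabla\phi_2(Y_t)\dd t,\\
\mathrm{d}Y_t&=-Q^*\nabla\phi_1(X_t)\dd t+(\dv\Sigma-\Sigma\nabla\phi_2)(Y_t)\dd t
+\sqrt{2\Sigma(Y_t)}\dd W_t
\end{split}
\end{equation}
on $\R^{d_1}\times\R^{d_2}$. Here $W$ is a Brownian motion, $Q$ is a constant
$d_1\times d_2$ matrix, $\Sigma(y)$ is symmetric and positive definite, and
$(\dv\Sigma)_i=\sum_j\partial_j\Sigma_{ij}$. We call $x$ the position, $y$ the
momentum and $Q\nabla\phi_2(y)$ the velocity. Both the potential energy $\phi_1$
and the kinetic energy $\phi_2$ may take the value $+\infty$, as happens in models
with repulsion or confinement.

Write $\Omega_i=\{\phi_i<\infty\}$ and $\Omega=\Omega_1\times\Omega_2$. On
$\core=C_c^2(\Omega)$, the Kolmogorov operator of \eqref{eq:sde} is
\begin{equation}
\label{eq:L}
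\cL f=\tr(\Sigma\gy^2f)+(\dv\Sigma-\Sigma\nabla\phi_2)\cdot\gy f
+Q\nabla\phi_2\cdot\gx f-Q^*\nabla\phi_1\cdot\gy f .
\end{equation}
We consider it in $L^2(\mu)$, where $\mu=\mu_1\otimes\mu_2$ and $\mu_i$ is the
probability measure with density proportional to $e^{-\phi_i}$. Chen, Grothaus and
Pfohl \cite[Theorem 1.2]{CGP26} proved that the associated semigroup converges
exponentially fast, at a rate whose dependence on $\Sigma$ is explicit. Our purpose
is to give a simpler proof of this theorem.

Their proof uses the modified $L^2$ method of H\'erau \cite{Her06} and Dolbeault,
Mouhot and Schmeiser \cite{DMS15}, in the form given by Grothaus and Stilgenbauer
\cite{GS14}. This method perturbs $\norm{f}^2$ by the pairing of $f$ with the
corrector $Q\nabla\phi_2(y)\cdot\nabla w(x)$, where $w$ solves an elliptic equation
in the position. The symmetric and antisymmetric parts of $\cL$ are then applied to
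the corrector. This raises domain questions and brings in $\nabla^2\phi_2$,
$\nabla^3\phi_2$ and $\nabla\Sigma$. The moments of $\nabla\phi_2$ that appear are
evaluated by radial symmetry.

We use instead the corrector
\begin{equation}
\label{eq:idea}
Bf(x,y)=(y-\bar y)\cdot R\nabla w(x),\qquad
-\Delta w+\nabla\phi_1\cdot\nabla w=\int f\dd\mu_2-\int f\dd\mu,
\end{equation}
where $\bar y$ is the mean of $\mu_2$ and $R$ is a right inverse of $Q$. We never
apply $\cL$ to it, but use it only as a test function in the weak form of $\cL$.
Since $Q\gy Bf=\nabla w$ holds pointwise, whatever $\phi_2$ is, one term of the weak
form is exactly the missing dissipation in the position. Each of the other terms
contains a factor $\gy f$ and is absorbed by the dissipation in the momentum.

Several ingredients come from earlier work. For $\phi_2=\frac12|y|^2$ and $Q=I$,
momentum and velocity coincide, and $B$ is the adjoint of the zero-shift corrector
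of Fan, Li and Lu \cite{FLL26}. Their argument, for constant friction and
$\nabla^2\phi_1$ bounded below, is the closest to ours. The pairing of the momentum
with the gradient of a Poisson solution also appears in \cite{BCMT21,CM24}.
Estimating against $\norm{\gy f}$, with test functions that need only be dual to
the velocity, is a feature of the variational method of \cite{AAMN24}. Our one
elliptic estimate is a version of that of Camrud, Herzog, Stoltz and Gordina
\cite{CHSG22}, and we prove it in full. What we add is the choice \eqref{eq:idea}
for a general kinetic energy, and the observation that in the weak form it removes
all derivatives of $\phi_2$ and $\Sigma$ from the dissipation estimate.

Among complementary results, non-quadratic kinetic energies without singularities
are treated in \cite{ST18}, and by a space-time Poincar\'e inequality in
\cite{BS23}, where $|\nabla\phi_2|^4+|\nabla^2\phi_2|^2$ is assumed integrable. A
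short approach to the classical Langevin dynamics through singular value gaps is
given in \cite{EL26}. We know of no proof other than that of \cite{CGP26} which
covers singularities in both variables.

We now list the hypotheses. The labels are those of \cite{CGP26}, and a prime marks
a condition that we have weakened. For matrices, $|\cdot|$ is the Hilbert--Schmidt
norm and $|\cdot|_2$ the spectral norm.

\medskip
\noindent\textbf{Assumptions on the potentials.}
\begin{assumptions}
\item[($\Phi_i1$)] The set $\Omega_i$ is nonempty and open,
$\phi_i\in C^2(\Omega_i)$, and $e^{-\phi_i}$ is integrable. Each set
$\{\phi_i<k\}$, $k\in\mathbb N$, is relatively compact in $\Omega_i$.
\item[($\Phi_i2$)] For some $\Lambda_i>0$, every $h\in C_c^2(\Omega_i)$ satisfies
$\Lambda_i\operatorname{Var}_{\mu_i}(h)\le\int|\nabla h|^2\dd\mu_i$.
\item[($\Phi_14$)] Every $\varepsilon>0$ admits a finite $C_\varepsilon>0$ with
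$|\nabla^2\phi_1|\le\varepsilon|\nabla\phi_1|^2+C_\varepsilon$ on $\Omega_1$.
\item[($\Phi_23'$)] $|\nabla\phi_2|\in L^2(\mu_2)$.
\end{assumptions}
\noindent\textbf{Assumptions on the diffusion matrix.}
\begin{assumptions}
\item[($\Sigma1$)] For some $c_\Sigma>0$, we have $\Sigma\ge c_\Sigma I$ almost
everywhere on $\Omega_2$.
\item[($\Sigma2'$)] On $\Omega_2$, the entries of $\Sigma$ are locally Lipschitz and
bounded in absolute value by a constant $M_\Sigma$.
\end{assumptions}
\noindent\textbf{Functional analytic assumptions.}

\noindent Recall that a densely defined dissipative operator $A$ is essentially
$m$-dissipative if $I-A$ has dense range. Its closure $\bar A$ then generates a
strongly continuous contraction semigroup, and $I-\bar A$ is onto.
\begin{assumptions}
\item[(eL)] $(\cL,\core)$ is essentially $m$-dissipative in $L^2(\mu)$.
\item[(eT$_a$)] For some symmetric positive definite $a\in\R^{d_1\times d_1}$, the
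operator $Th=\tr(a\nabla^2h)-a\nabla\phi_1\cdot\nabla h$ with domain
$C_c^2(\Omega_1)$ is essentially $m$-dissipative in $L^2(\mu_1)$.
\end{assumptions}

\begin{theorem}
\label{thm:main}
Suppose that $Q\in\R^{d_1\times d_2}$ has rank $d_1$, that $\Sigma$ is pointwise
symmetric, and that the assumptions above hold, with $i=1,2$. Let $(T_t)_{t\ge0}$ be
the semigroup generated by the closure of $(\cL,\core)$. There are explicit
constants $n_1,n_2,n_3\in(0,\infty)$, not depending on $\Sigma$, such that for all
$C>1$, $t\ge0$ and $f\in L^2(\mu)$,
\[
\norm{T_tf-\mu(f)}_{L^2(\mu)}\le Ce^{-\lambda t}\norm{f-\mu(f)}_{L^2(\mu)},
\qquad
\lambda=\frac{C-1}{C}\,\frac{c_\Sigma}{n_1+n_2M_\Sigma+n_3M_\Sigma^2}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[label=\roman*)]
\item Theorem \ref{thm:main} contains \cite[Theorem 1.2]{CGP26}. Conditions
($\Phi_23$) and ($\Sigma2$) there imply ($\Phi_23'$) and ($\Sigma2'$), with the same
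$M_\Sigma$. Condition (eT) there is (eT$_a$) with $a=Q\tau^*\tau Q^*$ for an
invertible matrix $\tau$.
\item The remaining hypotheses of that theorem are not used. These are the radial
symmetry of $\phi_2$ up to an affine map, the conditions on $\nabla^2\phi_2$ and
$\nabla^3\phi_2$, the integrability of $|\nabla\phi_2|^4$ and $|\nabla\phi_1|^2$,
and the global bound on $\nabla\Sigma$.
\item Essential $m$-dissipativity of $\cL$ and $T$ is a hypothesis of both theorems.
Criteria for it, the weak well-posedness of \eqref{eq:sde} and the stochastic
representation of $(T_t)_{t\ge0}$ are separate results of \cite{CGP26}, which we
neither use nor reprove.
\end{enumerate}
\end{remark}

Section \ref{sec:poisson} solves the Poisson equation in \eqref{eq:idea}. In
Section \ref{sec:application} we estimate the corrector and deduce Theorem
\ref{thm:main}. Both sections take $a=I$, which is achieved by the linear change of
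the position variable written out in Appendix \ref{app:coordinates}.

\section{The Poisson Equation in the Position Variable}
\label{sec:poisson}

\begin{standingassumptions}
In Sections \ref{sec:poisson} and \ref{sec:application}, the hypotheses of Theorem
\ref{thm:main} hold with $a=I$, so that $T=\Delta-\nabla\phi_1\cdot\nabla$.
\end{standingassumptions}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of
$L^2(\mu)$, also for vector- and matrix-valued functions, and we set
$f^\circ=f-\mu(f)$. Functions of $x$ alone are regarded as functions on $\Omega$.
Let $L_0^2(\mu_1)$ consist of the elements of $L^2(\mu_1)$ with mean zero, and let
$H^2(\mu_1)$ be the Hilbert space of functions on $\Omega_1$ whose weak derivatives
of order at most two lie in $L^2(\mu_1)$.

Apply ($\Phi_14$) with $\varepsilon=(8+2\sqrt{d_1})^{-1}$ and put
$K=C_\varepsilon/(8\varepsilon)$. Since
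$|\Delta\phi_1|\le\sqrt{d_1}\,|\nabla^2\phi_1|$, we get
\begin{equation}
\label{eq:K}
|\nabla^2\phi_1|\le\tfrac18\bigl(|\nabla\phi_1|^2-2\Delta\phi_1\bigr)+K .
\end{equation}
Set $\kappa=(2+2K/\Lambda_1)^{1/2}$. As in \cite{CHSG22,CGP26}, the Hessian bound
below combines Bochner's identity with an inequality of Hardy type, for which see
also \cite[Lemma A.24]{Vil09}.

\begin{lemma}
\label{lem:poisson}
There is a bounded linear map $u\mapsto w$ from $L_0^2(\mu_1)$ to
$H^2(\mu_1)\cap L_0^2(\mu_1)$ such that
\begin{gather}
(\nabla h,\nabla w)=(h,u)\qquad\text{for all }h\in C_c^1(\Omega_1)
\text{ and for }h=w,\label{eq:poisson}\\
\norm{\nabla w}\le\Lambda_1^{-1/2}\norm{u},\qquad
\norm{\nabla^2w}\le\kappa\norm{u}.\label{eq:elliptic}
\end{gather}
\end{lemma}

\begin{proof}
Let $v\in C_c^\infty(\Omega_1)$. Integration by parts gives
$-(h,Tv)=(\nabla h,\nabla v)$ for $h\in C^1(\Omega_1)$. In particular $Tv$ has mean
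zero and $\norm{\nabla v}^2\le\norm{v^\circ}\norm{Tv}$, so ($\Phi_12$) yields
\begin{equation}
\label{eq:first}
\Lambda_1\norm{v^\circ}\le\Lambda_1^{1/2}\norm{\nabla v}\le\norm{Tv}.
\end{equation}
Taking $h=Tv$ and using $\nabla Tv=T\nabla v-\nabla^2\phi_1\nabla v$, we obtain
\begin{equation}
\label{eq:bochner}
\norm{Tv}^2=\norm{\nabla^2v}^2+(\nabla^2\phi_1\nabla v,\nabla v).
\end{equation}
Next, expand the following square and integrate its cross term
$-2\nabla|\nabla v|^2\cdot\nabla\phi_1$ by parts:
\[
0\le\norm{2\nabla^2v-\nabla v\otimes\nabla\phi_1}^2
=4\norm{\nabla^2v}^2-\int\bigl(|\nabla\phi_1|^2-2\Delta\phi_1\bigr)|\nabla v|^2\dd\mu_1 .
\]
By \eqref{eq:K}, the last term of \eqref{eq:bochner} is therefore at least
$-\frac12\norm{\nabla^2v}^2-K\norm{\nabla v}^2$. Hence
\begin{equation}
\label{eq:second}
\norm{\nabla^2v}^2\le2\norm{Tv}^2+2K\norm{\nabla v}^2\le\kappa^2\norm{Tv}^2 .
\end{equation}
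By mollification, \eqref{eq:first} and \eqref{eq:second} hold for all
$v\in C_c^2(\Omega_1)$. Thus $u=-Tv\mapsto w=v^\circ$ is a well-defined bounded
linear map on $T(C_c^2(\Omega_1))$ satisfying \eqref{eq:poisson} and
\eqref{eq:elliptic}. These properties pass to its continuous extension.

It remains to see that $T(C_c^2(\Omega_1))$ is dense in $L_0^2(\mu_1)$. Let
$g\in L_0^2(\mu_1)$ be orthogonal to it, and use (eT$_a$) to write $g=v-\bar Tv$ with
$v\in D(\bar T)$. Then $0=(g,\bar Tv)\le-\norm{\bar Tv}^2$, so $\bar Tv=0$ and $g=v$.
The bound $\Lambda_1\norm{v^\circ}\le\norm{Tv}$ extends to $\bar T$ and gives $g=0$.
\end{proof}

\section{Application to Hamiltonian Diffusions}
\label{sec:application}

\subsection{The Weak Form and the Momentum Variance}

Let $\rho=e^{-\phi_1-\phi_2}$ and $f\in\core$. Because the mixed second derivatives
cancel, \eqref{eq:L} can be written as
\[
\rho\,\cL f=\dv_x(\rho\,Q\gy f)+\dv_y\bigl(\rho\,(\Sigma\gy f-Q^*\gx f)\bigr).
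\]
Both vector fields are Lipschitz with compact support in $\Omega$. Hence, for every
$g\in W^{1,2}_{\mathrm{loc}}(\Omega)$,
\begin{equation}
\label{eq:weak}
(\cL f,g)=(\gx f,Q\gy g)-(Q\gy f,\gx g)-(\Sigma\gy f,\gy g).
\end{equation}

Let $Pf=\int f(\cdot,y)\dd\mu_2(y)-\mu(f)$ be the orthogonal projection of
$L^2(\mu)$ onto $L_0^2(\mu_1)$. Applying ($\Phi_22$) at each fixed $x$ gives
\begin{equation}
\label{eq:micro}
\norm{f^\circ-Pf}\le\Lambda_2^{-1/2}\norm{\gy f}\qquad\text{for }f\in\core .
\end{equation}
We also need ($\Phi_22$) for linear functions.

\begin{lemma}
\label{lem:variance}
The measure $\mu_2$ has finite second moments. If $\bar y$ is its mean, then
\[
\int\bigl((y-\bar y)\cdot\xi\bigr)^2\dd\mu_2(y)\le\Lambda_2^{-1}|\xi|^2
\qquad\text{for all }\xi\in\R^{d_2}.
\]
\end{lemma}

\begin{proof}
Take a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. The functions $h_n(y)=\chi(\phi_2(y)/n^2)\,n\sin(y\cdot\xi/n)$ lie in
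$C_c^2(\Omega_2)$, converge to $y\cdot\xi$ pointwise on $\Omega_2$, and satisfy
$|\nabla h_n|\le|\xi|+n^{-1}\norm{\chi'}_\infty|\nabla\phi_2|$. By Fatou's lemma,
($\Phi_22$) and ($\Phi_23'$),
\[
\frac12\iint\bigl((y-y')\cdot\xi\bigr)^2\dd\mu_2(y)\dd\mu_2(y')
\le\liminf_{n\to\infty}\operatorname{Var}_{\mu_2}(h_n)\le\Lambda_2^{-1}|\xi|^2 .
\]
So $y\cdot\xi$ is square integrable by Fubini's theorem, and the left-hand side is
its variance.
\end{proof}

\subsection{The Momentum Corrector}

Let $R=Q^*(QQ^*)^{-1}$, so that $QR=I$, and put $q=|Q|_2$ and $r=|R|_2$. Let $m$ be
any upper bound for $|\Sigma|_2$ on $\Omega_2$. For $f\in L^2(\mu)$, denote by $w_f$
the function that Lemma \ref{lem:poisson} assigns to $u=Pf$, and define
\[
Bf(x,y)=(y-\bar y)\cdot R\nabla w_f(x).
\]
Then $Bf\in W^{1,2}_{\mathrm{loc}}(\Omega)$ and $\gy Bf=R\nabla w_f$. Lemma
\ref{lem:variance}, with $\xi=R\nabla w_f(x)$ and with
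$\xi=R\nabla\partial_iw_f(x)$, gives
\begin{equation}
\label{eq:B}
\norm{Bf}\le r\Lambda_2^{-1/2}\norm{\nabla w_f},\qquad
\norm{\gx Bf}\le r\Lambda_2^{-1/2}\norm{\nabla^2w_f}.
\end{equation}
By \eqref{eq:elliptic}, $B$ is thus a bounded linear operator on $L^2(\mu)$. Since
$\mu(Bf)=0$ and $\norm{Pf}\le\norm{f^\circ}$, we also have
\begin{equation}
\label{eq:small}
|(f,Bf)|\le r(\Lambda_1\Lambda_2)^{-1/2}\norm{f^\circ}^2 .
\end{equation}

\begin{proposition}
\label{prop:key}
Every $f\in\core$ satisfies
\[
(\cL f,Bf)+(f,B\cL f)\ge\norm{f^\circ}^2-\beta\norm{f^\circ}\norm{\gy f},
\qquad
\beta=\frac{1+(1+\kappa)qr}{\sqrt{\Lambda_2}}+\frac{mr}{\sqrt{\Lambda_1}} .
\]
\end{proposition}

\begin{proof}
Take $g=Bf$ in \eqref{eq:weak}. In the first term, $Q\gy Bf=\nabla w_f$. We apply
\eqref{eq:poisson} with $h=f(\cdot,y)$, integrate over $y$ and use \eqref{eq:micro}:
\[
(\gx f,Q\gy Bf)=(f,Pf)=\norm{f^\circ}^2-(f^\circ,f^\circ-Pf)
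\ge\norm{f^\circ}^2-\Lambda_2^{-1/2}\norm{f^\circ}\norm{\gy f}.
\]
By \eqref{eq:B} and \eqref{eq:elliptic}, the other two terms satisfy
\begin{align*}
|(Q\gy f,\gx Bf)|&\le\kappa qr\Lambda_2^{-1/2}\norm{f^\circ}\norm{\gy f},\\
|(\Sigma\gy f,R\nabla w_f)|&\le mr\Lambda_1^{-1/2}\norm{f^\circ}\norm{\gy f}.
\end{align*}
Now let $w=w_{\cL f}$. It depends only on $x$ and has mean zero, so
\eqref{eq:poisson} with $h=w$ and \eqref{eq:weak} with $g=w$ give
\[
\norm{\nabla w}^2=(w,P\cL f)=(\cL f,w)=-(Q\gy f,\nabla w).
\]
Hence $\norm{\nabla w}\le q\norm{\gy f}$, and by \eqref{eq:B}
\[
|(f,B\cL f)|=|(f^\circ,B\cL f)|\le qr\Lambda_2^{-1/2}\norm{f^\circ}\norm{\gy f}.
\]
The four estimates add up to the claim.
\end{proof}

\subsection{Proof of the Main Result and Convergence Rate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Appendix \ref{app:coordinates} we may take $a=I$. Put
\[
\theta=\frac{C-1}{C},\qquad \delta=\frac{4\theta c_\Sigma}{\beta^2},\qquad
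\cH(f)=\norm{f^\circ}^2-\delta\,(f,Bf).
\]
The inequality of arithmetic and geometric means gives
$\beta^2\ge4mr(\Lambda_1\Lambda_2)^{-1/2}$. As $c_\Sigma\le m$, it follows from
\eqref{eq:small} that
\begin{equation}
\label{eq:equiv}
(1-\theta)\norm{f^\circ}^2\le\cH(f)\le(1+\theta)\norm{f^\circ}^2 .
\end{equation}

Let $f\in\core$. The choices $g=1$ and $g=f^\circ$ in \eqref{eq:weak} show that
$\mu(\cL f)=0$ and $(\cL f,f^\circ)\le-c_\Sigma\norm{\gy f}^2$. The lower bound in
Proposition \ref{prop:key} is at least
$\frac12\norm{f^\circ}^2-\frac12\beta^2\norm{\gy f}^2$, and
$\frac12\delta\beta^2\le2c_\Sigma$. Therefore
\begin{equation}
\label{eq:dissipation}
2(\cL f,f^\circ)-\delta\,(\cL f,Bf)-\delta\,(f,B\cL f)
\le-\frac\delta2\norm{f^\circ}^2\le-\frac\delta4\,\cH(f).
\end{equation}
Because $B$ is bounded, every term here is continuous in the graph norm of $\cL$.
So \eqref{eq:dissipation} and $\mu(\cL f)=0$ hold on the domain $D(\cL)$ of the
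closure.

For $f\in D(\cL)$, the curve $f_t=T_tf$ stays in $D(\cL)$ and is continuously
differentiable with derivative $\cL f_t$. Thus $\mu(f_t)=\mu(f)$, and
\eqref{eq:dissipation} says that
$\frac{\mathrm d}{\mathrm dt}\cH(f_t)\le-\frac\delta4\cH(f_t)$. By Gronwall's lemma
and \eqref{eq:equiv},
\[
\norm{T_tf-\mu(f)}^2\le\frac{1+\theta}{1-\theta}\,e^{-\delta t/4}\norm{f^\circ}^2 .
\]
This extends to all $f\in L^2(\mu)$ by density. Since
$(1+\theta)/(1-\theta)=2C-1\le C^2$, the asserted decay holds with
\begin{equation}
\label{eq:rate}
\lambda=\frac\delta8=\frac{C-1}{C}\,\frac{c_\Sigma}{2\beta^2}.
\end{equation}
Finally, choose $m=d_2M_\Sigma$. Then $\beta=\beta_0+\beta_1M_\Sigma$ with
$\beta_0=(1+(1+\kappa)qr)\Lambda_2^{-1/2}$ and $\beta_1=d_2r\Lambda_1^{-1/2}$,
neither of which depends on $\Sigma$. So \eqref{eq:rate} is the stated rate, with
\[
n_1=2\beta_0^2,\qquad n_2=4\beta_0\beta_1,\qquad n_3=2\beta_1^2 .\qedhere
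\]
\end{proof}

\begin{remark}
Suppose in addition that $Q=I$, $\Sigma=\gamma I$ and $\nabla^2\phi_1\ge0$. Then
\eqref{eq:bochner} allows $\kappa=1$, and we can take $m=c_\Sigma=\gamma$. For
$\gamma=3\sqrt{\Lambda_1/\Lambda_2}$, the rate \eqref{eq:rate} equals
$\frac{C-1}{24C}\sqrt{\Lambda_1\Lambda_2}$. The order $\sqrt{\Lambda_1}$, which is
optimal for the quadratic kinetic energy \cite{CLW23,FLL26}, is thus obtained for
every kinetic energy covered by Theorem \ref{thm:main}.
\end{remark}

\appendix

\section{The Coordinate Transformation}
\label{app:coordinates}

Let $J=a^{1/2}$, and let $a_-$ and $a_+$ be the smallest and largest eigenvalues of
$a$. Substitute $x=J\tilde x$, so that $\nabla_{\tilde x}=J\gx$, and set
$\tilde\phi_1=\phi_1\circ J$ and $\tilde Q=J^{-1}Q$. The substitution is unitary
between the $L^2$-spaces of the old and new Gibbs measures, and it preserves
compactly supported $C^2$-functions. It turns $\cL$ into the operator \eqref{eq:L}
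with data $(\tilde\phi_1,\phi_2,\tilde Q,\Sigma)$, and $T$ into
$\Delta-\nabla\tilde\phi_1\cdot\nabla$. Hence (eL) is preserved and (eT$_a$) holds
with $a=I$. The matrix $\tilde Q$ has rank $d_1$. By the chain rule, $\tilde\phi_1$
satisfies ($\Phi_11$), ($\Phi_12$) with constant $a_-\Lambda_1$, and ($\Phi_14$) with
constants $a_+C_{\varepsilon a_-/a_+}$. None of these constants involves $\Sigma$,
so Theorem \ref{thm:main} for the new data implies it for the original data.

\end{document}
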